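# Thick intersection points of planar Brownian paths from Kac's moment formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dembo, Peres, Rosen and Zeitouni that the thick points of the intersection local time of two planar Brownian motions have dimension spectrum $2-2a$. All estimates come from the Markov property at fixed times and the logarithmic behaviour of the Green function. The proof uses no excursion counts, decoupling, isomorphism theorem, or earlier result on thick points. The same estimates give the random walk version without strong approximation.

## 1. Introduction

Let $W,W'$ be independent planar Brownian motions started at $0$. Let $\tau,\tau'$ be their exit times from $\mathbb D=D(0,1)$, where $D(x,r)$ is the open disc with centre $x$ and radius $r$. Take a continuous probability density $f$ supported in $\mathbb D$, and put $f_\varepsilon(u)=\varepsilon^{-2}f(u/\varepsilon)$. The *projected intersection local time* is the random measure given on each Borel set $A$ by the limit in probability

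$$
\mathcal I(A)=\lim_{\varepsilon\to0}\ \pi\int_0^\tau\!\!\int_0^{\tau'}1_A(W_t)\,f_\varepsilon(W_t-W'_{t'})\,dt'\,dt. \tag{1}
$$

Its existence is classical [LG, Chapter VIII]. Put $h(r)=r^2\log^4(1/r)$, and write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

**Theorem 1** ([DPRZ2, Theorems 1.3 and 1.4]).

(i) *For each $0<a\le1$, almost surely*
$$
\dim\Big\{x\in\mathbb D:\ \lim_{r\to0}\frac{\mathcal I(D(x,r))}{h(r)}=a^2\Big\}=2-2a .
$$
*The same holds with $\limsup$ or $\liminf$ in place of $\lim$, and with $\ge a^2$ in place of $=a^2$.*

(ii) *Almost surely*
$$
\lim_{r\to0}\ \sup_{x}\frac{\mathcal I(D(x,r))}{h(r)}=\sup_{x\in\mathbb D}\ \limsup_{r\to0}\frac{\mathcal I(D(x,r))}{h(r)}=1 .
$$

*Both parts remain true if $\tau,\tau'$ are replaced by deterministic positive finite times.*

### Previous work

The proof in [DPRZ2] prescribes the number of excursions across each annulus in a sequence with radii proportional to $(k!)^{-3}$. It imports from [DPRZ1] the one- and two-point estimates for these counts, together with the results on thick points of a single path. A further large deviation argument converts excursion counts into intersection local time.

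The underlying theory has since been reworked in several ways.

- For one random walk, Rosen [R] and Bass and Rosen [BR] gave direct proofs using excursion counts and decoupling. Jego [J1] gave a simpler proof through Eisenbaum's isomorphism with the Gaussian free field.
- For one Brownian motion, Bass, Burdzy and Khoshnevisan [BBK] constructed measures on thick points for part of the parameter range. Aïdékon, Hu and Shi [AHS] covered the whole subcritical range using excursion measures and a martingale. Jego [J2] did so using local times of circles.
- Jego [J3] constructed measures on the common thick points of several paths, and bounded their dimension from below.

These results measure thickness one path at a time. To reach Theorem 1 from them, one still has to pass to $\mathcal I$. I know of no published proof of Theorem 1 other than the original.

### What is new

The theorem is not new. The contribution is the proof, which has two ingredients.

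1. **Factorization (Proposition 2).** Uniformly over all small discs, $\mathcal I$ equals the normalized product of the two occupation measures, up to a lower-order error. This follows from one moment computation, and it removes $\mathcal I$ from both the upper and the lower bound.
2. **A polynomial weight (Lemma 4).** We weight a point by the $\lceil an\rceil$-th power of the time spent within distance $e^{-n}$ of it. The truncated second moment then reduces to a resolvent identity and the binomial theorem. This replaces the multi-scale excursion analysis.

The general scheme of size-biasing, truncating to typical behaviour and taking a second moment is well known; see [LPP], [Be] and [J2]. For Kac's formula see [FP]. The cancellation for functionals of total mass zero, used in Section 3, also underlies the limit theorems of Kasahara and Kotani [KK]. The covering argument and the final zero–one argument follow [DPRZ1, DPRZ2].

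Sections 2–5 prove Theorem 1. Section 6 proves its random walk counterpart. We do not treat the variants in [DPRZ2] for stable processes or non-circular neighbourhoods.

## 2. Notation and standard facts

Identify $\mathbb R^2$ with $\mathbb C$. The positive constants $c,C$ may change from line to line. Primed quantities refer to $W'$. Let
$$
G(u,v)=\log\frac{|1-u\bar v|}{|u-v|}\qquad(u,v\in\mathbb D),
$$
and let $G=0$ elsewhere. This is $\pi$ times the Green function of $W$ killed at $\tau$.

Ordering the times and applying the Markov property gives *Kac's formula*: for bounded Borel $F$,
$$
\mathbb E\,\pi^q\!\int_{[0,\tau]^q}\!F(W_{t_1},\dots,W_{t_q})\,dt=\sum_{\alpha}\int F(u_1,\dots,u_q)\prod_{j=1}^qG(u_{\alpha(j-1)},u_{\alpha(j)})\,du. \tag{2}
$$
Here $\alpha$ runs over the permutations of $\{1,\dots,q\}$, and $u_{\alpha(0)}$ is the starting point.

For a disc $B=D(x,r)$, let $\sigma_B$ be the uniform probability measure on $B$, and set
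$$
\ell(B)=\frac1{r^2}\int_0^\tau1_B(W_t)\,dt,\qquad \Pi(B)=\ell(B)\,\ell'(B),\qquad J(B)=\frac{\mathcal I(B)}{r^2}.
$$
When $B=D(x,e^{-n})$ we write $\sigma_{x,n}$, $\ell_n(x)$ and $\Pi_n(x)$. Since $G(u,v)\le\log^+(2/|u-v|)$,
$$
\mathbb E_u\,\ell(B)=\int G(u,v)\,\sigma_B(dv)\le\log\frac1{|u-x|\vee r}+C\qquad(u\in\mathbb D,\ |x|\le2,\ r\le1). \tag{3}
$$

If also $r\ge e^{-n}/4$, then (2) and (3) give $\mathbb E\,\ell(B)^q\le q!\,(n+C)^q$. Hence $\mathbb E\,e^{\theta\ell(B)/n}\le C_\theta$ for each $0<\theta<1$ and all large $n$. Therefore, for $b>0$,
$$
\mathbb P\big(\Pi(B)\ge b^2n^4\big)\le\mathbb P\big(\ell(B)+\ell'(B)\ge2bn^2\big)\le C_\theta^2\,e^{-2\theta bn}. \tag{4}
$$

For a measure $\nu$ and a compact set $K$, put
$$
\mathcal E_\gamma(\nu)=\iint\frac{\nu(dx)\,\nu(dy)}{|x-y|^{\gamma}},\qquad \operatorname{Cap}_\gamma(K)=\sup_\nu\frac{\nu(K)^2}{\mathcal E_\gamma(\nu)}.
$$
The supremum is over finite measures on $K$, and $0/0=0$. By weak compactness and lower semicontinuity of the energy, $\operatorname{Cap}_\gamma$ is upper semicontinuous on compact sets. In particular it is measurable, and continuous along decreasing sequences.

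We use three further textbook facts [MP]:

- A set carrying a nonzero measure of finite $\gamma$-energy has dimension at least $\gamma$.
- Planar Brownian motion almost surely misses any given point other than its starting point.
- Blumenthal's zero–one law.

## 3. Factorization and the upper bound

**Proposition 2.** *There is a constant $C$ such that almost surely, for all large $n$,*
$$
|J(D(x,r))-\Pi_n(y)|\le Cn^{7/2}\quad\text{whenever }\ |x-y|\le e^{-n}\ \text{ and }\ e^{-n-1}\le r\le e^{-n}.
$$

*Proof.* Let $n$ be large and put $\delta=e^{-n}$.

**Step 1: $G$ is nearly constant on a small disc.** Fix $|x|\le2$. Let $D^*=D(x,4\delta)$ and $m(du)=\delta^{-2}1_{D^*}(u)\,du$. We claim that on $D^*\times D^*$ we can write $G=g+H$, where $g$ is a constant and
$$
0\le g\le n,\qquad \sup_{u\in D^*}\|H(u,\cdot)\|_{L^2(m)}\le C. \tag{5}
$$

For $u,v\in D^*$ we have $\big|u\bar v-|x|^2\big|\le20\delta$. If $1-|x|^2\ge40\delta$, then $D^*\subset\mathbb D$. Taking $g=\log\big((1-|x|^2)/\delta\big)$ gives $H=\log(\delta/|u-v|)+O(1)$. Otherwise $0\le G\le\log(60\delta/|u-v|)$ on $D^*\times D^*$, and we take $g=0$. This proves (5).

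Also $\|G(0,\cdot)\|_{L^2(m)}\le Cn$, because $G(0,v)\le n+\log^+(\delta/|v|)$.

**Step 2: one pair of discs.** Let $B_1,B_2$ have radii in $[\delta/4,2\delta]$. Suppose that $B_1$ has centre $x$, and that the centre of $B_2$ is within $2\delta$ of $x$. Let $\phi_i$ be the density of $\sigma_{B_i}$. For $\varepsilon<\delta$, set
$$
\kappa(u,v)=\phi_1(u)f_\varepsilon(u-v)-\phi_2(u)\phi_2(v),\qquad \Delta_\varepsilon=\pi^2\int_0^\tau\!\!\int_0^{\tau'}\kappa(W_t,W'_{t'})\,dt'\,dt .
$$
By (1), $\Delta_\varepsilon\to\Delta:=J(B_1)-\Pi(B_2)$ in probability. Note that $\iint\kappa=0$, and that both marginals of $|\kappa|\,du\,dv$ are at most $Cm$.

Let $q$ be even. Applying (2) to each path gives
$$
\mathbb E\Delta_\varepsilon^q=\sum_{\alpha,\beta}\int\prod_{j=1}^qG(u_{\alpha(j-1)},u_{\alpha(j)})\,G(v_{\beta(j-1)},v_{\beta(j)})\,\kappa(u_j,v_j)\,du_j\,dv_j .
$$
Keep the two initial factors $G(0,\cdot)$. Expand each of the other $2q-2$ factors $G$ as $g+H$. This produces at most $(q!)^24^q$ terms.

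Suppose that in some term there is an index $j$ such that neither $u_j$ nor $v_j$ occurs in an $H$ factor or an initial factor. Then the term vanishes, since $\iint\kappa=0$. Each $H$ factor involves two indices, and each initial factor involves one. So a nonzero term has at least $(q-2)/2$ factors $H$. Hence at most $3q/2+1$ of its factors are constants $g$ or initial factors.

Each term has the form $\int P(u)Q(v)\prod_j\kappa(u_j,v_j)\,du\,dv$. By Cauchy–Schwarz and the bound on the marginals, its absolute value is at most
$$
C^q\,\|P\|_{L^2(m^{\otimes q})}\,\|Q\|_{L^2(m^{\otimes q})}.
$$
Estimate each norm by integrating out the variables from the end of the chain. By Step 1, each $H$ contributes at most $C$, and each other factor at most $Cn$. Fatou's lemma now gives
$$
\mathbb E\Delta^q\le(q!)^2\,C^q\,n^{3q/2+1}.
$$
Take $q=2n$ and apply Markov's inequality. For a suitable constant $C_1$,
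$$
\mathbb P\big(|J(B_1)-\Pi(B_2)|>C_1n^{7/2}\big)\le e^{-20n}. \tag{6}
$$

**Step 3: all discs.** Consider the $O(e^{5n})$ *grid discs*, with centre in $\delta^2\mathbb Z^2\cap D(0,2)$ and radius in $\delta^2\mathbb Z\cap[\delta/4,2\delta]$. By (4), (6) and Borel–Cantelli, almost surely for all large $n$:

- every grid disc satisfies $\Pi(B)\le100n^4$;
- any two grid discs with centres within $2\delta$ satisfy $|J(B_1)-\Pi(B_2)|\le C_1n^{7/2}$.

Let $x,y,r$ be as in the statement. We may assume $|x|\le3/2$, since otherwise both quantities vanish. Each of $D(x,r)$ and $D(y,\delta)$ lies between two grid discs whose centres and radii differ from its own by $O(\delta^2)$. The corresponding ratios of radii are $1+O(\delta)$. Since $\mathcal I$ and the occupation times increase with the disc,
$$
|J(D(x,r))-\Pi_n(y)|\le Cn^{7/2}+C\delta n^4. \qquad\blacksquare
$$

**The upper bounds in Theorem 1.** Let $Y_n$ be the set of $y\in e^{-n}\mathbb Z^2\cap D(0,2)$ with $\Pi_n(y)\ge b^2n^4$. By (4),
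$$
\mathbb E\,\#Y_n\le Ce^{(2-2\theta b)n}.
$$

Let $0<b<a\le1$. By Proposition 2, every $x$ with $\limsup_{r\to0}\mathcal I(D(x,r))/h(r)\ge a^2$ lies within $e^{-n}$ of $Y_n$ for infinitely many $n$. For $\eta>2-2\theta b$, the sum $\sum_ne^{-\eta n}\#Y_n$ is almost surely finite. So these points form a set of dimension at most $\eta$. Letting $\theta\uparrow1$ and $b\uparrow a$ gives the bound $2-2a$.

If instead $b>1$, choose $\theta$ with $\theta b>1$. Then almost surely $Y_n$ is empty for large $n$. Applying Proposition 2 and letting $b\downarrow1$ gives
$$
\limsup_{r\to0}\ \sup_x\frac{\mathcal I(D(x,r))}{h(r)}\le1. \tag{7}
$$

## 4. Moment estimates for one path

Fix $0<a<1$. Let $k_0$ be a large integer, and let $S$ be the closed disc of diameter $e^{-k_0}$ centred at $1/4$. Throughout this section,
$$
x,y\in S,\qquad k_0\le k\le n,\qquad -\tfrac12\le s\le1,
$$
with $k,n$ integers. Constants do not depend on these parameters, nor on $k_0$ once it is large.

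All discs below lie in $D(1/4,1/20)$. Apart from symmetry and (3), we need only two properties of $G$, both immediate from its formula:
$$
\|G(u,\cdot)-k\|_{L^2(\sigma_{x,k})}\le C\ \text{ for }u\in D(x,2e^{-k}),\qquad c\le G(0,\cdot)\le C\ \text{ on }D(\tfrac14,\tfrac1{20}). \tag{8}
$$

Let $A_t$ and $A^y_t$ be the parts of $\ell_k(x)$ and $\ell_n(y)$ accumulated by time $t\le\tau$. Put $\lambda=s/k$ and
$$
U^y_s(u)=\mathbb E_u\int_0^\tau e^{-\lambda A_t}\,dA^y_t .
$$
The next lemma says that, near $x$, the weight $e^{-\lambda A_t}$ shifts this potential by a constant, up to a bounded error.

**Lemma 3.** *Suppose $|x-y|\le e^{-k}$. Then*
$$
U^y_s=U^y_0-\frac{sk}{1+s}+O(1)\qquad\text{on }D(x,2e^{-k}).
$$
*Moreover $U^y_s(0)\le C$, and $\mathbb E_u\,e^{-\lambda A_\tau}\le4$ for all $u$.*

*Proof.* Drop the superscript $y$, and write $\sigma=\sigma_{x,k}$ and $B^*=D(x,2e^{-k})$. Define
$$
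T\varphi(u)=\lambda\int G(u,v)\varphi(v)\,\sigma(dv).
$$
If $s<0$, then by (3) the operator $T$ has norm at most $3/4$ on bounded functions. Expanding the exponential and using the Markov property gives
$$
\mathbb E_u\,e^{-\lambda A_\tau}=\sum_{j\ge0}(-T)^j1(u)\le4,\qquad U_s=\sum_{j\ge0}(-T)^jU_0 . \tag{9}
$$
If $s\ge0$, then $\mathbb E_ue^{-\lambda A_\tau}\le1$ and $0\le U_s\le U_0$.

In both cases, integrate the identity $1-e^{-\lambda A_t}=\lambda\int_0^te^{-\lambda(A_t-A_r)}\,dA_r$ against $dA^y_t$, and use the Markov property at time $r$. This gives the resolvent identity
$$
V:=U_0-U_s=TU_s=TU_0-TV. \tag{10}
$$

The function $U_0$ is an average of functions $G(\cdot,w)$ with $w\in B^*$. So $\|U_0-k\|_{L^2(\sigma)}\le C$ by (8). Using (8) again with Cauchy–Schwarz,
$$
TU_0=\lambda\big(k^2+O(k)\big)=sk+O(1)\qquad\text{on }B^*.
$$
It follows that $|V|\le Ck$ on $B^*$. Indeed, $0\le V\le TU_0$ if $s\ge0$, while $V=\sum_{j\ge0}(-T)^jTU_0$ if $s<0$, by (9).

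Put $\bar V=\int V\,d\sigma$. By (8) and the bound just obtained, $TV=s\bar V+O(1)$ on $B^*$. So (10) becomes
$$
V=sk-s\bar V+O(1)\qquad\text{on }B^*.
$$
Averaging against $\sigma$ gives $\bar V=sk/(1+s)+O(1)$. Substituting back gives the same estimate for $V$ on $B^*$.

Finally, (10) and (8) give $U_s(0)\le U_0(0)+(C/k)\int U_s\,d\sigma\le C$. $\blacksquare$

Now set
$$
p=\lceil an\rceil,\qquad M_n=p!\;n^{p-1}.
$$

**Lemma 4.**

(a) $\ \mathbb E\,\ell_n(x)^p\ge cM_n$.

(b) $\ \mathbb E\big[\ell_n(x)^p\,e^{-s\ell_k(x)/k}\big]\le CM_n\,e^{-aks/(1+s)}$.

(c) *If $k$ is the largest integer $k\le n$ with $|x-y|\le e^{-k}$, then*
$$
\mathbb E\big[\ell_n(x)^p\,\ell_n(y)^p\,e^{-\ell_k(x)/k}\big]\le Ck\,M_n^2 .
$$

*Proof.* (a) By (2), and (8) with $k=n$, the moment is at least $c\,p!\,(n-C)^{p-1}$. Since $p\le n$, this is at least $cM_n$.

For (b) and (c), let $z_1\cdots z_q$ be a word in the letters $x,y$, where $|x-y|\le e^{-k}$. Split $e^{-\lambda A_\tau}$ at the times $t_1<\dots<t_q$. Apply the Markov property at $t_q$, then at $t_{q-1}$, and so on. By Lemma 3,
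$$
\mathbb E\Big[e^{-\lambda A_\tau}\!\int_{t_1<\dots<t_q<\tau}\!dA^{z_1}_{t_1}\cdots dA^{z_q}_{t_q}\Big]\le C\prod_{j=2}^q\ \sup_{D(z_{j-1},\,e^{-n})}U^{z_j}_s . \tag{11}
$$
The constant bounds $4U_s^{z_1}(0)$ and does not depend on $q$.

(b) Apply (11) to the word consisting of $p$ copies of $x$. By (3) and Lemma 3, the expectation in (b) is at most
$$
C\,p!\,\Big(n-\frac{sk}{1+s}+C\Big)^{p-1}\le CM_n\exp\Big\{\frac{p-1}{n}\Big(C-\frac{sk}{1+s}\Big)\Big\}.
$$
This proves (b), because $|p-1-an|\le1$ and $|sk/(1+s)|\le n$.

(c) Take $s=1$. The expectation is $(p!)^2$ times the sum of the left side of (11) over all words with $p$ copies of each letter. (We regard the two letters as distinct even if $x=y$.)

Our choice of $k$ gives $|x-y|\vee e^{-n}\ge e^{-k-1}$. So by (3), on $D(z_{j-1},e^{-n})$ the function $U_0^{z_j}$ is at most $n+C$ when the letter repeats, and at most $k+C$ when it changes. By Lemma 3, the corresponding factors in (11) are at most
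$$
w_0=n-\tfrac k2+C\quad\text{for a repeat},\qquad w_1=\tfrac k2+C\quad\text{for a change}.
$$

Each of our words has $j\ge1$ changes. It is determined by its first letter and the positions of its first $j-1$ changes, because the letter counts force the position of the last change. So there are at most $2\binom{2p-2}{j-1}$ words with $j$ changes. The sum over words is therefore at most
$$
C\sum_{j=1}^{2p-1}\binom{2p-2}{j-1}w_1^{\,j}\,w_0^{\,2p-1-j}=C\,w_1\,(w_0+w_1)^{2p-2}\le Ck\,n^{2p-2},
$$
since $w_0+w_1=n+O(1)$. $\blacksquare$

## 5. The lower bound

**Step 1: truncation.** Call $x\in S$ *$n$-good* for $W$ if
$$
|\ell_k(x)-ak^2|\le k^{7/4}\qquad\text{for all }k_0\le k\le n.
$$
Define
$$
Z_n(x)=M_n^{-1}\,\ell_n(x)^p\,1\{x\text{ is }n\text{-good}\}.
$$

Take $s=\pm k^{-1/2}$ in Lemma 4(b), and multiply by $e^{aks}$. The exponent on the right becomes $aks^2/(1+s)\le2$. Hence
$$
\mathbb E\Big[\ell_n(x)^p\exp\big(|\ell_k(x)-ak^2|/k^{3/2}\big)\Big]\le CM_n .
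$$
By Lemma 4(a) and Markov's inequality, $\mathbb EZ_n(x)\ge c-C\sum_{k\ge k_0}e^{-k^{1/4}}$. Fix $k_0$ so large that this bound is positive and $ak_0^2>k_0^{7/4}$. Constants may now depend on $k_0$.

If $x$ is $n$-good, then $1\le e^{ak+k^{3/4}}e^{-\ell_k(x)/k}$. With $k$ as in Lemma 4(c), it follows that $\mathbb E\,Z_n(x)Z_n(y)\le Ck\,e^{ak+k^{3/4}}$. Thus for each $b>a$, uniformly in $n\ge k_0$ and $x,y\in S$,
$$
\mathbb E\,Z_n(x)\ge c,\qquad \mathbb E\,Z_n(x)Z_n(y)\le C_b\,\big(|x-y|\vee e^{-n}\big)^{-b}. \tag{12}
$$

**Step 2: a compact set of thick points.** Fix $0<\gamma<2-2a$, and choose $b>a$ with $\gamma+2b<2$. Define
$$
\nu_n(dx)=Z_n(x)\,Z'_n(x)\,1_S(x)\,dx .
$$
By (12) and the independence of the two paths,
$$
\mathbb E\,\nu_n(S)\ge c,\qquad \mathbb E\,\mathcal E_\gamma(\nu_n)\le C\iint_{S\times S}|x-y|^{-\gamma-2b}\,dx\,dy\le C .
$$
Let $K_n$ be the closed support of $\nu_n$. By Cauchy–Schwarz,
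$$
\mathbb E\operatorname{Cap}_\gamma(K_n)\ge\mathbb E\,\frac{\nu_n(S)^2}{\mathcal E_\gamma(\nu_n)}\ge\frac{(\mathbb E\,\nu_n(S))^2}{\mathbb E\,\mathcal E_\gamma(\nu_n)}\ge c . \tag{13}
$$

The density of $\nu_n$ is positive exactly at the points that are $n$-good for both paths. So the $K_n$ decrease to a compact set $K$. Their capacities are at most $1$, since $\operatorname{diam}S\le1$. Bounded convergence in (13) gives
$$
\mathbb P(\operatorname{Cap}_\gamma(K)>0)\ge c.
$$

Let $x\in K$. For each $n\ge k_0$, some $y$ within $e^{-n}$ of $x$ is $n$-good for both paths, and so $\Pi_n(y)=a^2n^4+O(n^{15/4})$. By Proposition 2, almost surely every $x\in K$ satisfies
$$
\lim_{r\to0}\frac{\mathcal I(D(x,r))}{h(r)}=a^2. \tag{14}
$$

**Step 3: probability one.** For $\rho=1/2,1/3,\dots$, stop both paths when they leave $D(0,\rho)$. Let $\mathcal I^\rho$ be the intersection local time of the stopped paths. Since $h(\rho r)\sim\rho^2h(r)$ as $r\to0$, Brownian scaling gives compact sets $K^\rho\subset\rho S$ with the following properties:

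- $K^\rho$ is determined by the stopped paths;
- almost surely all points of $K^\rho$ satisfy (14) with $\mathcal I^\rho$ in place of $\mathcal I$;
- $\mathbb P(\operatorname{Cap}_\gamma(K^\rho)>0)\ge c$.

The event that $\operatorname{Cap}_\gamma(K^\rho)>0$ for infinitely many $\rho$ has probability at least $c$. The stopping times tend to $0$, so Blumenthal's law for $(W,W')$ shows that this probability is one.

Fix $\rho$, condition on the stopped paths, and suppose $\operatorname{Cap}_\gamma(K^\rho)>0$. Choose a probability measure $\nu$ on $K^\rho$ with finite $\gamma$-energy. Let $R$ be the compact set traced by the remainders of the two paths, up to times $\tau$ and $\tau'$. Each given point of $K^\rho$ is almost surely outside $R$. By Fubini's theorem $\nu(R)=0$ almost surely, and so $\dim(K^\rho\setminus R)\ge\gamma$.

By (1), the measures $\mathcal I$ and $\mathcal I^\rho$ agree on the open set $\mathbb C\setminus R$. Hence all points of $K^\rho\setminus R$ satisfy (14). Letting $\gamma\uparrow2-2a$, we conclude that the points of $\mathbb D$ satisfying (14) almost surely form a set of dimension at least $2-2a$.

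**Proof of Theorem 1.** Each set in (i) contains the set of points of $\mathbb D$ satisfying (14), and is contained in the set where the $\limsup$ is at least $a^2$. The bounds of Sections 3 and 5 therefore prove (i) for $a<1$. For $a=1$ the upper bound alone suffices.

Almost surely, for every rational $a\in(0,1)$, some point of $\mathbb D$ satisfies (14). Together with (7), this proves (ii).

Now consider deterministic time horizons. Step 3 applies unchanged, because the exit times from $D(0,\rho)$ precede the horizons for all small $\rho$. By scaling, the upper bounds hold for paths stopped on leaving $D(0,j)$, for every integer $j\ge1$. These exit times exceed the horizons for large $j$, and (1) increases with the horizons. $\blacksquare$

## 6. Random walks

Let $L_N(z)$ and $L'_N(z)$ count the visits to $z$, up to step $N$, of two independent simple random walks on $\mathbb Z^2$ started at $0$.

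**Theorem 5** ([DPRZ2, Theorem 1.1]). *For each $0<b<1/(2\pi)$, almost surely as $N\to\infty$,*
$$
\#\{z:\ L_N(z)L'_N(z)\ge b^2\log^4N\}=N^{1-2\pi b+o(1)},\qquad \frac{\max_zL_N(z)L'_N(z)}{\log^4N}\to\frac1{4\pi^2}.
$$

*Proof.* Let $v_n(z)$ be $\pi/2$ times the number of visits to $z$ before leaving $D(0,e^n)$. Put
$$
\Theta_n(a)=\#\{z:\ v_n(z)v_n'(z)\ge a^2n^4\}.
$$
We show that almost surely
$$
\Theta_n(a)=e^{(2-2a+o(1))n}\ \text{ if }0<a<1,\qquad \Theta_n(a)=0\text{ for large }n\ \text{ if }a>1. \tag{15}
$$
This suffices. The exit time from $D(0,e^n)$ has mean $O(e^{2n})$, and by Doob's inequality it is at most $t$ with probability at most $te^{-2n}$. So it is almost surely $e^{(2+o(1))n}$. Monotonicity in time then turns (15) into the theorem, with $\log N\sim2n$ and $a=2\pi b$.

**Transfer of (12).** Give the walks independent mean-one exponential holding times. Rescale space to $e^{-n}\mathbb Z^2$, and stop each walk on leaving $\mathbb D$. Write $X$ for the first walk and $\tau$ for its exit time. Let $\Lambda(v)$ be $\pi/2$ times the time spent at $v$, and let $G(u,v)=\mathbb E_u\Lambda(v)$. This kernel is symmetric.

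We use two classical facts about the potential kernel $\mathfrak a\ge0$ of simple random walk [LL, Theorem 4.4.4 and Proposition 4.6.2]. First, $\frac\pi2\mathfrak a(z)=\log|z|+\text{const}+O(|z|^{-2})$. Second,
$$
G(u,v)=\tfrac\pi2\big[\mathbb E_u\,\mathfrak a(e^n(X_\tau-v))-\mathfrak a(e^n(u-v))\big].
$$
They imply that $G\le n+C$ everywhere. They also imply that, for $u\in\mathbb D$ and $|v|\le1/2$,
$$
G(u,v)=\mathbb E_u\log\frac{|X_\tau-v|}{|u-v|\vee e^{-n}}+O\big((1\vee e^n|u-v|)^{-2}\big). \tag{16}
$$

For lattice points $x\in S$, let $\sigma_{x,k}$ be uniform on the lattice points of $D(x,e^{-k})$. Put $\ell_k(x)=\int\Lambda\,d\sigma_{x,k}$, so that $\ell_n(x)=\Lambda(x)$. By (16), the bounds (3) and (8) hold for these discs.

In (8) we may also replace $0$ by any starting point $o$ with $|o|\le1/7$. Indeed, for $v\in D(1/4,1/20)$ we have $0.05\le|o-v|\le0.45$, while $0.7\le|X_\tau-v|\le2$.

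The proof of (12) used only these bounds, the symmetry of $G$ and the Markov property. Hence (12) holds for the walk, uniformly over such starting points.

**Upper bounds.** The variable $v_n(z)$ is the conditional expectation of $\Lambda(e^{-n}z)$ given the jump chain. By Jensen's inequality, the exponential moment bound used in (4) also holds for $v_n(z)$. Thus $\mathbb E\,\Theta_n(a)\le Ce^{(2-2\theta a)n}$ for each $\theta<1$. Markov's inequality and Borel–Cantelli give the upper bounds in (15).

**Lower bound.** Fix $0<a<1$, $0<\gamma<2-2a$ and a small $\epsilon>0$. Put $F=Z_nZ'_n$. Summing over lattice points of $S$, define
$$
Q=\Big(\sum_xF(x)\Big)^2\Big/\sum_{x,y}F(x)F(y)\big(|x-y|\vee e^{-n}\big)^{-\gamma}\le1 .
$$
As in (13), $\mathbb EQ\ge c$, and hence $\mathbb P(Q\ge c/2)\ge c/2$. Keeping only the diagonal terms of the denominator and using Cauchy–Schwarz gives $Q\le e^{-\gamma n}\,\#\{F>0\}$.

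Wherever $F>0$, both $\Lambda$ and $\Lambda'$ are at least $an^2-n^{7/4}$. Given the jump chain, a site with $v_n<(1-\epsilon)an^2$ has so large a value of $\Lambda$ with probability at most $e^{-cn^2}$, by Chernoff's bound. There are only $O(e^{2n})$ sites. So for large $n$, with probability at least some $c_0>0$, at least $c_0e^{\gamma n}$ sites satisfy
$$
v_n\wedge v'_n\ge(1-\epsilon)an^2 .
$$
In the original scale, this holds uniformly over starting points in $D(0,e^n/7)$.

For each even $j\in[(1-\epsilon)n,n]$, apply this statement with $j$ in place of $n$, to the parts of the two walks between their exits from $D(0,e^{j-2})$ and from $D(0,e^j)$. This is allowed because $e^{j-2}+1<e^j/7$ for large $j$. By the strong Markov property, all these trials fail with probability at most $(1-c_0)^{\epsilon n/2-1}$, which is summable in $n$. Thus almost surely, for large $n$,
$$
\Theta_n\big((1-\epsilon)^3a\big)\ge c_0\,e^{(1-\epsilon)\gamma n}.
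$$
Since $a$, $\gamma$ and $\epsilon$ were arbitrary in their ranges, (15) follows. $\blacksquare$
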